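\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_K}
\DeclareMathOperator{\ord}{ord}

\title{Monomial bases of Hilbert modular forms for $\Q(\sqrt{29})$ and $\Q(\sqrt{37})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F27, 11F41}

\begin{document}

\begin{abstract}
We give a short proof of Williams' presentations of the rings of Hilbert modular forms for $\Q(\sqrt{29})$ and $\Q(\sqrt{37})$. When poles are allowed on the diagonal, the forms with symmetric characters make up a quadratic extension of a polynomial ring in three Borcherds products. This yields a monomial basis of the holomorphic forms, from which the generators and relations are read off by hand.
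\end{abstract}

\maketitle

\section{Introduction}

This note concerns the graded ring $M_*(\Gamma_K)$ of Hilbert modular forms for $\Gamma_K=SL_2(\OK)$, where $K=\Q(\sqrt p)$ has prime discriminant. For $p=5$ the ring goes back to Gundlach \cite{Gu}; for $p=13,17$ see \cite{GZ} and Mayer's treatment by Borcherds products \cite{M}. From $p=29$ on, the divisors of Borcherds products can no longer be prescribed freely. Williams \cite{W} settled the first two such cases. He proved that the rings are generated by an Eisenstein series and Borcherds products, and that their minimal presentations are as follows:
\[
\begin{array}{c|l|c|c}
p&\text{weights of the generators}&\text{number of relations}&\text{their weights}\\ \hline
29&2,2,3,3,4,5,6,6,7,8,9&35&6\text{ to }18\\
37&2,2,3,3,3,4,4,5,5,6,6,6,7,8,9&77&6\text{ to }18
\end{array}
\]
His proof matches restrictions to two Hirzebruch--Zagier curves, in separate cases according to the field, the parity of the weight and the symmetry. The relations are then found by computer from restrictions to two further curves. We know of no other proof. Elkies and Kumar \cite{EK} had earlier given birational models of the surfaces as double planes, and Logan \cite{L} studied the surfaces starting from Williams' rings.

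We prove the same theorem with one argument for both fields. There are four Borcherds products $t,a,b,z$ such that the forms with symmetric characters and with poles only on the orbit of the diagonal make up the ring
\[
\C[t,a,b]\oplus z\,\C[t,a,b].
\]
The reason is that a polynomial ring is integrally closed (Proposition \ref{main}). Holomorphy is then a single linear inequality on the exponents of a monomial. Every relation comes either from an identity among the definitions of the generators or from the one equation $z^2=P(t,a,b)$. Sections 4 and 5 obtain the table in this way. Up to that point we restrict forms only to the diagonal, and there is no induction on the weight and no machine computation. Section 6, on which nothing else depends, finds the coefficients of $P$.

The four products already occur in \cite{W}, $t$ as a quotient. From that paper we use some tabulated Fourier coefficients of elliptic modular forms, but none of its lemmas or propositions. Our general tools are Borcherds' theorem, the Baily--Borel theorem and the leading term of the dimension formula. The idea that allowing poles can make a ring of modular forms free is taken from Wang and Williams \cite{WW}; their criterion for orthogonal groups requires dimension at least three and does not apply here. Identifying a ring of modular forms through integrality and normality is a classical method, familiar from Igusa's work \cite{I}.

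\section{Hilbert modular forms}

\textbf{2.1 Graded rings.} Throughout, $p\in\{29,37\}$ and $K=\Q(\sqrt p)$, with conjugation $\lambda\mapsto\lambda'$. The class number is one, so $\Gamma_K$ has one cusp. By \cite{BS}, $\Gamma_K$ has no nontrivial character if $p=29$. If $p=37$, its characters are the nine characters of $SL_2(\OK/3)=SL_2(\mathbb F_3)^2$. The \textbf{symmetric characters}, those invariant under conjugation, therefore form a group of order $g=1$ or $g=3$. They are determined by their restrictions to $SL_2(\Z)$.

By a \textbf{form} we mean a meromorphic Hilbert modular form on $\HH\times\HH$ of parallel weight $k\in\Z$ with a symmetric character. It has \textbf{type $\pm$} if
\[
f(\tau_2,\tau_1)=\pm(-1)^kf(\tau_1,\tau_2).
\]
Types multiply, and every form is uniquely a sum of one form of each type. Let $R=\bigoplus_kR_k$ be the graded ring spanned by the holomorphic forms. It is the ring of modular forms for a subgroup of index $g$, and $M_*(\Gamma_K)$ is its part with trivial character. We need two general facts; see \cite{Fr} or \cite{G}.

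(A) \emph{If some holomorphic forms of positive weight have no common zero on $\HH\times\HH$ or at the cusp, then $R$ is integral over the ring they generate.} Indeed, the compactified surface is Proj of the finitely generated ring of forms of even weight and trivial character \cite{BaB}. That ring contains the sixth power of every holomorphic form, so the claim follows from the Nullstellensatz.

(B) \emph{As $k\to\infty$ through even integers, $\dim R_k\sim\frac g2\zeta_K(-1)k^2$} \cite{Sh}. Since $\zeta_K(-1)=\frac12$ and $\frac56$ respectively, this is $k^2/4$ for $p=29$ and $5k^2/4$ for $p=37$.

\medskip
\textbf{2.2 Hirzebruch--Zagier curves.} The divisor $T_n$ is the union of the curves
\[
A\tau_1\tau_2+\lambda\tau_1+\lambda'\tau_2+B=0,\qquad A,B\in\Z,\quad \lambda\in\tfrac1{\sqrt p}\OK,
\]
for which the quadratic form $\Phi(A,B,\lambda)=p(AB-\lambda\lambda')$ takes the value $n$. We call these curves its components. In particular $T_1$ is the orbit of the diagonal, and $T_1\subset T_4$. If $\sqrt p\,\lambda=(i+j\sqrt p)/2$, then $4\Phi\equiv i^2\pmod p$. The next two lemmas are well known (compare \cite{HZ} and \cite[\S2.4]{W}).

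\begin{lem}\label{disjoint}
If a component of $T_m$ meets a different component of $T_n$, then $4mn\ge3p$.
\end{lem}
\begin{proof}
The real vectors $(A,B,\lambda,\lambda')$ whose equation holds at a given point form a plane on which $\Phi$ is positive definite. By homogeneity it suffices to see this at $\tau_1=\tau_2=\sqrt{-1}$, where $B=A$ and $\lambda'=-\lambda$. The two components therefore give a positive definite integral form $mX^2+sXY+nY^2$, which is the square of a linear form modulo $p$. Hence $4mn-s^2=pD$ with $D>0$ and $D\equiv0,3\pmod4$.
\end{proof}

\begin{lem}\label{forced}
A form $f$ of type $-$ which is holomorphic outside $T_1$ vanishes along $T_p$.
\end{lem}
\begin{proof}
If $\Phi=p$, then $p\mid i$, so $\lambda\in\OK$ and $M=\left(\begin{smallmatrix}-\lambda&-B\\A&\lambda'\end{smallmatrix}\right)\in\Gamma_K$. On the corresponding component, $M$ sends $(\tau_1,\tau_2)$ to $(\tau_2,\tau_1)$, and $(A\tau_1+\lambda')(A\tau_2+\lambda)=-1$. So $-f=\chi(M)f$ there, where $\chi$ is the character of $f$. But $\chi(M)^3=1$.
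\end{proof}

\textbf{2.3 Leading coefficients.} Expand a nonzero form of weight $k$ about the diagonal:
\[
f=f^*(\tau_2)(\tau_1-\tau_2)^\nu+O\big((\tau_1-\tau_2)^{\nu+1}\big),\qquad f^*\ne0.
\]
We call $\nu=\ord f$ the \textbf{order} and $f^*$ the \textbf{leading coefficient} of $f$. Since $\tau_1-\tau_2$ transforms with weight $(-1,-1)$ under $SL_2(\Z)$, the function $f^*$ transforms with weight $2(k+\nu)$ and the character of $f$. A symmetric function has even order. A form without poles outside $T_1$ is holomorphic exactly when its order is nonnegative.

\section{Four Borcherds products}

\textbf{3.1 The products.} We use Borcherds' theorem \cite{B} in the form given by Bruinier and Bundschuh \cite[Theorems 6 and 9]{BB}. Let $\chi_p=(\frac{\cdot}{p})$, let $\sum\gamma_nq^n$ span the plus space in $S_2(\Gamma_0(p),\chi_p)$, which is one-dimensional, and put
\[
\omega_n=\frac1{12\zeta_K(-1)}\sum_{d\mid n}d\big(\chi_p(d)+\chi_p(n/d)\big).
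\]
Take finitely many integers $c(-n)$, with $n>0$ and $\chi_p(n)\neq-1$, such that $\sum c(-n)\gamma_n=0$. Then there is a meromorphic Hilbert modular form $\Psi$, with a character of finite order, whose divisor is $\sum c(-n)T_n$ and whose weight is $\sum c(-n)\omega_n$. When $\operatorname{im}\tau_1\operatorname{im}\tau_2$ is large,
\begin{equation}\label{product}
\Psi=q^h\zeta^{h'}\prod_{j>0}(\zeta^{-j/2}-\zeta^{j/2})^{c(-j^2)}\prod_{\substack{m>0\\ j\equiv m\,(2)}}(1-q^m\zeta^{j/2})^{c((pm^2-j^2)/4)}.
\end{equation}
Here $q=e^{\pi i(\tau_1+\tau_2)}$ and $\zeta=e^{2\pi i(\tau_1-\tau_2)/\sqrt p}$, the Weyl chamber is adjacent to the diagonal, and the remaining $c(n)$ come from the Fourier coefficients of the input function. The divisor is symmetric, so $\Psi(\tau_2,\tau_1)/\Psi(\tau_1,\tau_2)$ is constant. Thus $h'=0$, the constant is $(-1)^{\ord\Psi}$, and the character is symmetric. The exponent $h$ is the order of $\Psi^*$ at infinity.

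The $\gamma_n$ are the real parts of the coefficients of a newform in $S_2(\Gamma_0(p),\chi_p)$; see \cite{LMFDB} or \cite{W}. We need these values:
\[
\begin{array}{c|rrrrr}
\multicolumn{6}{c}{p=29}\\
n&1&4&5&6&29\\ \hline
\gamma_n&1&-3&-3&5&-3\\
3\omega_n&1&3&6&2&15
\end{array}
\qquad\qquad
\begin{array}{c|rrrrr}
\multicolumn{6}{c}{p=37}\\
n&1&3&4&10&37\\ \hline
\gamma_n&1&-1&-2&4&-1\\
5\omega_n&1&4&3&4&19
\end{array}
\]
They give the following products, of which $t,a,b$ have type $+$ and $z$ has type $-$.
\[
\begin{array}{c|lrrl|lrrl}
&\multicolumn{4}{c|}{p=29}&\multicolumn{4}{c}{p=37}\\
f&\text{divisor}&\text{weight}&\text{order}&f^*&\text{divisor}&\text{weight}&\text{order}&f^*\\ \hline
t&T_6-5T_1&-1&-5&\eta^{-24}&T_{10}-4T_1&0&-4&\eta^{-16}\\
a&T_4+3T_1&2&4&\eta^{24}&T_4+2T_1&1&3&\eta^{16}\\
b&T_5+3T_1&3&3&\eta^{24}&T_3+T_1&1&1&\eta^{8}\\
z&T_{29}+3T_1&6&3&\eta^{24}E_6&T_{37}+T_1&4&1&\eta^8E_6
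\end{array}
\]
The leading coefficients are listed up to nonzero constants. By Lemma \ref{disjoint}, $t^*,a^*,b^*$ have no zeros or poles on $\HH$, so each is the power of $\eta$ of the correct weight. The function $z^*$ is a cusp form of weight $18$ with trivial character, or of weight $10$ with a character of order dividing $3$, and this leaves only the form listed.

Set $(\kappa,r)=(5,1)$ for $p=29$ and $(\kappa,r)=(4,2)$ for $p=37$. Define
\[
u=ta,\qquad e=u^2-4tb^r.
\]
The form $u$ has weight $1$ and order $-1$.

\begin{lem}\label{e}
The function $e$ is a holomorphic form of weight $2$ and trivial character. Its constant term is $1$, and $e(\tau,\tau)=E_4(\tau)$.
\end{lem}
\begin{proof}
Both $u^2$ and $tb^r$ are symmetric of weight $2$ and order $-2$. Their leading coefficients are constant, so their characters are trivial. By \eqref{product},
\[
u^2=\frac{(1+\zeta)^2}{(1-\zeta)^2}+O(q),\qquad tb^r=\frac{\zeta}{(1-\zeta)^2}+O(q).
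\]
Hence $e=1+O(q)$, and the two constant leading coefficients cancel. Since $\ord e$ is even, $e$ is holomorphic. Its restriction to the diagonal has weight $4$ and constant term $1$.
\end{proof}

\textbf{3.2 A monomial basis.} Consider the monomials
\begin{equation}\label{mon}
t^{-n}u^je^lb^\beta=t^{\,j+l-n}a^j(ta^2-4b^r)^lb^\beta,\qquad j,l\ge0,\quad n\le j+l,\quad 0\le\beta<r.
\end{equation}
If $t,a,b$ are treated as indeterminates, these form a basis of $\C[t,a,b]$, by division with remainder in the variable $b$. As a form, \eqref{mon} has order $\kappa n-j+\beta$. Its weight is $n+j+2l$ if $p=29$ and $j+2l+\beta$ if $p=37$.

\begin{lem}\label{nocancel}
A linear combination, with nonzero coefficients, of distinct monomials \eqref{mon} of the same weight is nonzero. Its order is the least of their orders. In particular $t,a,b$ generate a polynomial ring.
\end{lem}
\begin{proof}
A monomial of weight $k$ and order $\nu$ has leading coefficient $\eta^{4(k+\nu)}(E_4/\eta^8)^l$, up to a nonzero constant. For fixed $k$ and $\nu$ these functions are linearly independent. Moreover $k,\nu,l$ determine the monomial, because $k+\nu-2l$ equals $6n$ if $p=29$ and $4n+2\beta$ if $p=37$.
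\end{proof}

\begin{prop}\label{main}
The forms which are holomorphic outside $T_1$ span the ring $\C[t,a,b]\oplus z\,\C[t,a,b]$. In particular $z^2=P(t,a,b)$ for a polynomial $P$. The monomials
\[
t^{-n}u^je^lb^\beta z^\delta,\qquad j,l\ge0,\quad n\le j+l,\quad 0\le\beta<r,\quad\delta\in\{0,1\},
\]
of nonnegative order are a basis of $R$.
\end{prop}
\begin{proof}
Let $S=R\cap\C[t,a,b]$. It contains $a$, $b$, $e$ and the form $u^\kappa/t$ of order zero. By Lemma \ref{disjoint}, $a$ and $b$ have no common zero outside $T_1$, since $4\cdot4\cdot5<3\cdot29$ and $4\cdot4\cdot3<3\cdot37$. The form $u^\kappa/t$ has no zero on $T_1$, since it restricts to a multiple of a power of $\eta$. Finally $e$ is nonzero at the cusp. By (A), $R$ is integral over $S$.

By Lemma \ref{nocancel}, the monomials \eqref{mon} of nonnegative order are a basis of $S$. We count those of weight $k$. For $p=29$ they correspond to the pairs $j,l\ge0$ with $2j+3l\ge k$ and $6j+10l\le5k$, so
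\[
\dim S_k\sim\tfrac5{24}k^2-\tfrac1{12}k^2=\tfrac18k^2.
\]
For $p=37$ there are two values of $\beta$. Up to bounded errors the conditions are $0\le l\le k/2$ and $(k-2l)/4\le n\le k-l$, so
\[
\dim S_k\sim2\int_0^{k/2}\frac{3k-2l}4\,dl=\tfrac58k^2.
\]
In both cases (B) gives $\dim S_k\sim\frac12\dim R_k$ for even $k$.

Let $f\ne0$ be a holomorphic form of type $+$. If $S\cap fS=0$, then the sum $S+fS+zS$ is direct, because $z$ has type $-$. Its part of weight $k$ would have dimension asymptotic to $\frac32\dim R_k$, which is impossible. So $f$ lies in the fraction field of $S$. It is also integral over $S$, and $\C[t,a,b]$ is integrally closed. Therefore $f\in\C[t,a,b]$.

If $f$ has type $+$ and poles only on $T_1$, then $a^Nf$ and $b^Nf$ are holomorphic for large $N$. Both are thus polynomials in $t,a,b$, and so is $f$. If $f$ has type $-$, then this applies to $f/z$ by Lemma \ref{forced}. The last assertion now follows from Lemma \ref{nocancel}.
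\end{proof}

\textbf{3.3 From a basis to a presentation.} What remains is algebra. Put
\[
v_0=e/t,\qquad v_i=u^i/t\quad(1\le i\le5),\qquad\text{so that}\quad v_1=a,\quad v_2-v_0=4b^r.
\]
For $0\le i\le4$ we have $uv_i=v_i^+$, where $v_0^+$ abbreviates $ev_1$ and $v_i^+$ abbreviates $v_{i+1}$ if $i\ge1$.

Call a product of $n\geq0$ of the $v_i$ \textbf{balanced} if any two of its indices differ by at most one. For each $j$ with $0\le j\le5n$ there is exactly one such product with index sum $j$, and it equals $t^{-n}u^je^{\max(0,n-j)}$. Hence:
\begin{equation}\label{balanced}
\begin{gathered}
\text{the monomials $t^{-n}u^je^l$ with $j,l\ge0$, $n\le j+l$ and $j\le5n$ are, each exactly once,}\\
\text{the powers of $e$ times the balanced products of $n$ factors.}
\end{gathered}
\end{equation}

The following lemma is the usual straightening argument from the theory of Gr\"obner bases.

\begin{lem}\label{straight}
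Let $X_1,\dots,X_N$ be homogeneous elements of positive weight in a graded $\C$-algebra. Suppose we are given homogeneous relations whose left sides are distinct quadratic monomials in the $X_i$, and whose right sides involve only monomials of degree at least two. Assume that
\begin{enumerate}
\item[(i)] the monomials divisible by no left side form a basis of the algebra;
\item[(ii)] the $X_i$ can be given real costs, extended additively to monomials, so that in each relation all monomials on the right cost less than the left side.
\end{enumerate}
Then the $X_i$ and the given relations are a minimal presentation of the algebra.
\end{lem}
\begin{proof}
There are finitely many monomials of each weight, so by (ii) the process of replacing left sides by right sides terminates. It ends in a combination of the monomials in (i). Hence the given relations generate the ideal $I$ of all relations. With $\mathfrak m=(X_1,\dots,X_N)$ we have $I\subset\mathfrak m^2$, so the generators are minimal. By (ii) the quadratic parts of the relations have distinct costliest terms. The relations are therefore linearly independent modulo $\mathfrak m^3$, which contains $\mathfrak mI$.
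\end{proof}

\section{Generators and relations for $\Q(\sqrt{29})$}

Let $p=29$ and put $z_i=u^iz$ for $0\le i\le3$.

\begin{prop}\label{p29}
The ring $M_*(\Gamma_K)$ is minimally presented by the $11$ generators
\[
e;\quad v_0,\dots,v_5;\quad z_0,\dots,z_3\qquad\text{of weights}\qquad 2;\quad3,2,3,4,5,6;\quad6,7,8,9
\]
and the following $10+15+10=35$ relations, whose weights run from $6$ to $18$:
\begin{align*}
v_iv_j&=v_i^+v_{j-1}&&(j\ge i+2),\\
v_iz_j&=v_i^+z_{j-1}&&(i\le4,\ j\ge1),\\
z_iz_j&=u^{i+j}P&&(i\le j).
\end{align*}
In the last line, $u^{i+j}P$ is to be expanded in the monomials \eqref{mon} and written in terms of $e,v_0,\dots,v_5$ by \eqref{balanced}.
\end{prop}
\begin{proof}
Here $M_*(\Gamma_K)=R$. The basis of Proposition \ref{main} consists of the $t^{-n}u^je^lz^\delta$ with $n\le j+l$ and $j\le5n+3\delta$; in particular $n\ge0$. Those with $j\le5n$ are the forms $e^mz_0^\delta$ times a balanced product. The others are the forms $e^lv_5^nz_i$ with $i=j-5n\in\{1,2,3\}$. Together these are exactly the monomials divisible by no left side.

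The right sides in the last line have type $+$ and weight greater than $6$. So they contain no $z_i$ and no linear terms. Now apply Lemma \ref{straight}, giving $e$, $v_i$, $z_j$ the costs $0$, $i^2$, $L+10j$ with $L$ large.
\end{proof}

Counting the basis gives the Hilbert series
\[
\sum_k\dim M_k(\Gamma_K)X^k=\frac{1+X^3+X^4+X^5+X^6+X^9}{(1-X^2)^2(1-X^3)}.
\]

\begin{rem}\label{compare}
The generators in \cite{W} arise from ours by an invertible change of variables, which does not affect the number or weights of minimal relations. Up to constants, Williams' $\phi_2,\phi_3,\psi_3,\phi_4,\phi_5$ are
\[
v_1,\quad v_2,\quad4b=v_2-v_0,\quad4ub=v_3-ev_1,\quad16tb^2=v_4-2ev_2+ev_0,
\]
and his $\phi_6,\dots,\phi_9$ are $z_0$, $z_1$, $4tbz=z_2-ez_0$ and $4tubz=z_3-ez_1$. All of our generators except $e,v_5,z_3$ vanish on the diagonal. So $e$ can be replaced by the Eisenstein series $\mathbf E_2$, and $v_5$ by any cusp form of weight $6$ which is nonzero on the diagonal, such as his $\psi_6$.
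\end{rem}

\section{Generators and relations for $\Q(\sqrt{37})$}

Let $p=37$. For any $n,\beta\ge0$ and $\delta\in\{0,1\}$, let $U(n,\beta,\delta)$ be the span of the forms
\[
t^{-n}u^je^lb^\beta z^\delta\qquad\text{with}\quad j,l\geq0,\quad j+l\ge n,\quad j\le4n+\beta+\delta.
\]
By Proposition \ref{main}, $R$ is the direct sum of the $U(n,\beta,\delta)$ with $\beta\le1$. The leading coefficients show that $U(n,\beta,\delta)$ has character $\chi^{2n+\beta+\delta}$, where $\chi\ne1$ is the character of $b$. So $M_*(\Gamma_K)$ consists of the summands with $n=\beta+\delta+3m$, $m\ge0$.

\begin{lem}\label{split}
For $n\ge1$,
\[
U(n,\beta,\delta)=U(n-1,\beta+2,\delta)\oplus\C[e]\,v_1^nb^\beta z^\delta\oplus\C[e]\,v_1^{n-1}v_2b^\beta z^\delta.
\]
\end{lem}
\begin{proof}
Write the elements of the left side as $t^{-n}F(u,e)b^\beta z^\delta$, and consider the map $F\mapsto F(u,u^2)\in u^n\C[u]$. The last two summands correspond to $F\in\C[e]u^n\oplus\C[e]u^{n+1}$, which is mapped bijectively onto $u^n\C[u]$. The kernel consists of the $F=(u^2-e)G$ where all terms of $G$ have total degree at least $n-1$ and degree in $u$ at most $4n+\beta+\delta-2$. Since $u^2-e=4tb^2$, this is the first summand.
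\end{proof}

Put
\[
w_i=bv_i,\quad z_i=zv_i\quad(0\le i\le5),\qquad h_1=v_1^3,\quad h_2=v_1^2v_2.
\]
As before, write $w_0^+=ew_1$ and $w_i^+=w_{i+1}$ for $i\ge1$. From $4b^2=v_2-v_0$ we get
\begin{equation}\label{two}
v_0v_1^2=h_2-4w_1^2,\qquad uh_2=eh_1+4w_1w_2.
\end{equation}

\begin{prop}\label{p37}
The ring $M_*(\Gamma_K)$ is minimally presented by the $15$ generators
\[
e;\quad h_1,h_2;\quad w_0,\dots,w_5;\quad z_0,\dots,z_5
\]
of weights $2$; $3,4$; $3,2,3,4,5,6$; $6,5,6,7,8,9$ and the following $77$ relations, whose weights run from $6$ to $18$. The letter $f$ stands for either $w$ or $z$, and the last column counts the relations.
\[
\begin{array}{lllr}
w_if_j=w_i^+f_{j-1}&&(j\ge i+2)&20\\[2pt]
w_jz_i=w_iz_j&&(i<j)&15\\[2pt]
h_1f_j=h_2f_{j-1},&h_2f_j=(eh_1+4w_1w_2)f_{j-1}\quad&(j\ge2)&16\\[2pt]
h_1f_0=(h_2-4w_1^2)f_1,\quad&h_2f_0=eh_1f_1&&4\\[2pt]
h_2^2=(eh_1+4w_1w_2)h_1&&&1\\[2pt]
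z_iz_j=v_iv_jP&&(i\le j)&21
\end{array}
\]
In the last line, $v_iv_jP$ is to be expanded in the basis constructed in the proof.
\end{prop}
\begin{proof}
The relations follow from the definitions and \eqref{two}. For $n=\beta+\delta+3m$, Lemma \ref{split} passes from the pair $(\beta,m)$ to $(\beta+2,m-1)$. Apply it to each summand of $M_*(\Gamma_K)$ until $m=0$. For each $\delta$, every pair $(\beta,m)$ of nonnegative integers is met exactly once.

A pair with $m\ge1$ contributes the basis elements
\[
e^lw_1^\beta z_1^\delta h_1^m\quad\text{and}\quad e^lw_1^\beta z_1^\delta h_1^{m-1}h_2\qquad(l\ge0).
\]
A pair with $m=0$ contributes $U(n,\beta,\delta)$ with $n=\beta+\delta$, where the bound on $j$ is $5n$. By \eqref{balanced}, this space has a basis consisting of the forms $e^lb^\beta z^\delta$ times a balanced product of $n$ factors. Attach $z$, if it is present, to a factor of largest index, and attach $b$ to each other factor. This writes the basis as monomials in $e$ and the $w_i,z_i$.

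The monomials obtained for $m\geq1$ and $m=0$ are exactly those divisible by no left side. As in Proposition \ref{p29}, the right sides in the last line contain no $z_i$ and no linear terms. Apply Lemma \ref{straight}, giving $e$, $h_i$, $w_i$, $z_i$ the costs $-1$, $2$, $(i-1)^2$, $L+(i-1)^2-i/2$ with $L$ large.
\end{proof}

Counting the basis gives
\[
\sum_k\dim M_k(\Gamma_K)X^k=\frac{1+2X^3+2X^4+2X^5+2X^6+X^9}{(1-X^2)^2(1-X^3)}.
\]

\begin{rem}
Williams' $\phi_1,\psi_1,\phi_2,\psi_2,\phi_4$ are our $b,a,ub,ua,z$. Thirteen of his generators are, up to constants, $h_1,h_2,w_1,w_2,w_3,z_1,z_2$ and
\begin{align*}
4b^3&=w_2-w_0,&4u^2b^3&=w_4-ew_2,&4u^3b^3&=w_5-ew_3,\\
4b^2z&=z_2-z_0,&4ub^2z&=z_3-ez_1,&4u^2b^2z&=z_4-ez_2.
\end{align*}
The other two are $\mathbf E_2$ and a form of weight $9$ which is nonzero on the diagonal. They can replace $e$ and $z_5$, as in Remark \ref{compare}.
\end{rem}

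This completes the proof of Williams' theorem. The same lemmas describe the forms with symmetric characters.

\begin{prop}
Put $\tilde b=ub$ and $\tilde z=uz$. The ring $R$ is minimally presented by $b,v_1,e,\tilde b,v_2,z,\tilde z$, of weights $1,1,2,2,2,4,5$, and the following nine relations, in which $G=ev_1+4b\tilde b$:
\begin{gather*}
v_1\tilde b=v_2b,\quad v_2\tilde b=Gb,\quad v_2^2=Gv_1,\quad b\tilde z=\tilde bz,\quad v_1\tilde z=v_2z,\quad v_2\tilde z=Gz,\\
z^2=P,\quad z\tilde z=uP,\quad\tilde z^2=u^2P.
\end{gather*}
\end{prop}
\begin{proof}
The relations hold because $G=uv_2$. Apply Lemma \ref{split} to each summand of $R$ until $n=0$. Write the basis elements $e^lu^jb^\beta z^\delta$ of $U(0,\beta,\delta)$ as $e^l\tilde b^jb^{\beta-j}z^\delta$ if $j\le\beta$, and as $e^l\tilde b^\beta\tilde z$ otherwise. We again obtain exactly the monomials divisible by no left side. Lemma \ref{straight} applies with the costs $0,2,-1,1,2,L,L+2$, in the order in which the generators are listed.
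\end{proof}

\begin{rem}
The September 2018 version of \cite{W} lists for this larger ring a generator of weight $7$ in place of $\tilde z$. That list is incomplete: $\tilde z$ is nonzero on the diagonal, whereas the listed generators of odd weight below $7$ all vanish there. The theorem on $M_*(\Gamma_K)$ is not affected.
\end{rem}

\section{The polynomial $P$}

The coefficients of $P$ played no role above. We find them here so that every relation is explicit. Define forms of weight zero and trivial character by $y=tb^r/u^2$ and
\[
x=\frac a{u^2},\quad Q=\frac{P}{a^2u^8}\quad(p=29),\qquad\qquad x=\frac a{tb},\quad Q=\frac{P}{b^2u^6}\quad(p=37).
\]

\begin{prop}
For $p=29$,
\begin{align*}
Q={}&y^2(1-4y)^3+2xy(1-35y+25y^2-36y^3)\\
&+x^2(1-102y-5y^2+18y^3-27y^4)-4x^3(11+6y)-16x^4.
\end{align*}
For $p=37$,
\begin{align*}
Q={}&(1-4y)^3+2x(1-56y+121y^2-84y^3)+x^2(1-298y+370y^2-84y^3-27y^4)\\
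&-2x^3y(153-74y-23y^2)-27x^4y(4+y).
\end{align*}
\end{prop}

The second formula is Williams' relation $R_{8,\chi^2}$, rewritten with $\mathbf E_2=e-\frac45ab$. The proof below verifies it independently.

\begin{proof}
We use the following exponents $c(n)$ in \eqref{product}, read from the input functions printed in \cite[\S\S4--5]{W}.
\[
\begin{array}{c|rrrrr}
\multicolumn{6}{c}{p=29}\\
n&1&4&5&7&9\\ \hline
t&-5&1&-2&-5&10\\
a&1&-1&4&7&2\\
b&5&2&6&0&-3\\
z&15&62&81&168&324
\end{array}
\qquad\qquad
\begin{array}{c|rrrrr}
\multicolumn{6}{c}{p=37}\\
n&1&3&4&7&9\\ \hline
t&-3&-7&5&5&-6\\
a&-1&1&-1&3&4\\
b&1&2&0&1&0\\
z&12&21&40&85&150
\end{array}
\]
The Laurent monomials in $t,a,b$ of weight zero and trivial character are the $x^iy^j$. So $Q=\sum_ix^iQ_i(y)$ with Laurent polynomials $Q_i$. Put $Y=\zeta/(1+\zeta)^2$. Modulo $q^2$, the function $x$ is $q$ times a nonzero function of $\zeta$, and the factors with $m=1$ in \eqref{product} give
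\begin{align*}
p=29:\quad y&\equiv Y-x\frac{1+5Y-6Y^2}{(1-4Y)^2},&Q&\equiv Y^2(1-4Y)^3-2xY^2(30-81Y+96Y^2),\\
p=37:\quad y&\equiv Y-xY\frac{2+3Y-14Y^2}{(1-4Y)^2},&Q&\equiv(1-4Y)^3+2x(1-44Y+139Y^2-168Y^3).
\end{align*}
Hence $Q_i=0$ for $i<0$, and $Q_0,Q_1$ are as stated.

Since $P$ is a polynomial, a term $x^iy^j$ of $Q$ satisfies $j\ge0$ and $2i+j\le8$ if $p=29$. It satisfies $i+j\le6$ and $i\le2j+2$ if $p=37$. So the difference between $Q$ and the stated expression lies in $x^2V$, where, with $i,j\geq0$,
\[
V=\langle x^iy^j:2i+j\le4\rangle\quad(p=29),\qquad V=\C\oplus y\langle x^iy^j:i\le2,\ i+j\le3\rangle\quad(p=37).
\]

Let $\varepsilon=\frac12(5+\sqrt{29})$ or $6+\sqrt{37}$. The curve $(\varepsilon\sqrt p\,\tau,-\varepsilon'\sqrt p\,\tau)$ is a component of $T_p$, so $Q$ vanishes on it. With $s=e^{2\pi i\tau}$, we have $(q,\zeta)=(s^{29/2},s^5)$ or $(s^{37},s^{12})$ on this curve. Up to factors $1+O(s^8)$, formula \eqref{product} becomes
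\begin{align*}
p=29:&&x&=s^2\frac{(1-s^2)^9(1-s^5)^{14}}{(1-s^4)(1-s^6)^{22}},&-\frac yx&=\frac{(1-s^3)^2(1-s^4)^4(1-s^6)^5}{(1-s^2)(1-s^5)^{10}},\\
p=37:&&x^2y&=s^2\frac{(1-s^2)^9(1-s^6)^{18}(1-s^7)^{42}}{(1-s^4)^{15}},&-\frac1x&=\frac{(1-s^4)^6(1-s^5)^2}{(1-s^2)(1-s^6)^{10}(1-s^7)^{12}}.
\end{align*}
Let $\rho=s+\cdots$ be the square root of the first series in each line. Then
\begin{align*}
p=29:&&-y/x&=1+\rho^2-2\rho^3+6\rho^4-19\rho^5+64\rho^6-\tfrac{903}4\rho^7+O(\rho^8),\\
p=37:&&-1/x&=1+\rho^2+4\rho^4-2\rho^5+26\rho^6-35\rho^7+O(\rho^8).
\end{align*}
Substitution shows that the stated expressions are $O(\rho^{15})$ and $O(\rho^{13})$ respectively, whatever the omitted terms are. It remains to check that no nonzero element of $x^2V$ vanishes to this order.

For $p=29$, the function $\xi=x+y+y^2$ has order $5$ in $\rho$. The basis elements $\xi^iy^j$ of $V$, where $2i+j\le4$, have distinct orders $5i+2j\le10$, and $x^2$ has order $4$.

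For $p=37$, the function $\xi=x+1-y$ has order $4$, and $\xi_1=\xi-y^2$ has order $5$. The basis
\[
1,\quad y,\quad y^2,\quad y^3,\quad y\xi_1,\quad y^4,\quad y^2\xi_1,\quad y\xi^2,\quad y\xi\xi_1,\quad y^2\xi^2
\]
of $V$ has the distinct orders $0,2,4,6,7,8,9,10,11,12$, and $x$ has order $0$.
\end{proof}

\end{document}
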